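# A deterministic approximation scheme for the arrival time in stochastic temporal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a stochastic temporal graph, the edges of an underlying graph appear at random over discrete time, independently of each other. The problem MINIMUM ARRIVAL asks for the expected arrival time of a foremost journey between two given vertices. It is #P-hard, and deterministic approximation schemes were known only for narrow classes such as series-parallel graphs. We give one for *all* graphs. In the memoryless model, with arbitrary appearance probabilities, it computes a $(1\pm\varepsilon)$-approximation in the quasi-polynomial time $2^{(\log n/\varepsilon)^{O(1)}}$, up to a factor polynomial in the input size. It also approximates the expected flooding time, and it extends to the memory-$k$ model when the history of an edge changes its appearance probability by at most a polylogarithmic factor.

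The scheme follows from a general theorem: *polylogarithmic independence fools first-passage percolation*. On every graph, the expected shortest-path distance under geometric or exponential edge weights changes by a factor of at most $1\pm\varepsilon$ if the weights are only $(\log n/\varepsilon)^{O(1)}$-wise independent. For fixed $\varepsilon$, this amount of independence is optimal up to the exponent.

## 1 Introduction

Links in communication and contact networks come and go, and often only their statistics are known in advance. A basic question about such a network is how long information needs to travel through it. Akrida, Mertzios, Nikoletseas, Raptopoulos, Spirakis and Zamaraev [1] studied this question in the following setting.

**Definition 1 (Stochastic temporal graph).** A *stochastic temporal graph* on a graph $G=(V,E)$ is a random sequence of subgraphs $G_t=(V,E_t)$, $t\ge1$, called *snapshots*. A *journey* is a path of $G$ whose edges are crossed at strictly increasing time steps, each at a step at which it is present.

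They considered models in which the edges evolve independently, and each edge remembers its last $k$ steps. The case $k=1$ includes the edge-Markovian graphs of Clementi et al. [7]. They proved that computing the expected earliest arrival time, the problem MINIMUM ARRIVAL, is #P-hard already for $k=0$. When all probabilities are at least inverse polynomial, they gave a randomized approximation scheme for general graphs, and a deterministic one for memoryless series-parallel graphs. They suggested extending the latter to wider classes.

The other deterministic results that we know of also rely on the shape of $G$. Nain et al. [12] treat paths, and Ando and Peters [3] treat shortest paths with continuous random lengths in graphs of bounded treewidth. Such methods track the information that crosses a small separator. In a general graph the informed vertices can form exponentially many sets. To our knowledge, no deterministic scheme with subexponential running time was known for general graphs.

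**Our contribution.** In the memoryless model the arrival time is a shortest-path distance under independent geometric weights, that is, a passage time in first-passage percolation [10]. In Section 3 we prove that this distance hardly depends on the weights being fully independent. On every directed or undirected graph, all $(\log n/\varepsilon)^{O(1)}$-wise independent weights with the given marginals produce the same distribution of the distance, up to a stretch of $1+\varepsilon$ and an inverse polynomial error (Theorem 3). They also produce the same expectation up to a factor $1\pm\varepsilon$ (Corollary 2).

In Section 4 we derive the approximation scheme. It applies to all memoryless instances, with no lower bound on the probabilities (Theorem 4). We then extend it to the memory-$k$ model with arbitrary initial snapshots (Theorem 5). There the running time also depends on the factor $\Gamma$ by which the history of an edge can change its appearance probability.

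Our scheme is quasi-polynomial for fixed $\varepsilon$, and we do not obtain a polynomial one. Section 5 shows what stands in the way. First, $o(\log n/\log\log n)$-wise independence does not even preserve the order of magnitude of the expectation. Second, a fully polynomial scheme, or a scheme independent of $\Gamma$, would derandomize the additive approximation of two-terminal reliability in directed acyclic graphs. For that problem we know only of randomized polynomial algorithms; see Feng, Fu and Guo [8].

**Techniques and related work.** Benjamini, Gurel-Gurevich and Peled [5] studied percolation under bounded independence on grids and trees. Bazzi [4] and Braverman [6] proved that polylogarithmic independence fools DNF formulas and bounded-depth circuits. These theorems do not apply directly here, since even on a path the event "the distance is at most $t$" is a threshold function of many variables.

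A natural idea is that the short edges of a shortest path average out and can be resampled. Talagrand [13] proved concentration results for passage times, and Karntikoon et al. [11] resample short edges when each weight is known up to a bounded factor. In our setting a shortest path may consist of edges that are short only by rare luck. Resampling a single one of them can be very costly.

We therefore resample all but a small fraction of the short edges, and move the remaining ones to the next length scale. There they amount to a negligible increase of the edge probabilities. Each such step is a statement about path segments with polylogarithmically many relevant edges, so Braverman's theorem applies to it. The resampling lemma combines Talagrand's inequality with the two-sample symmetrization of Vapnik and Chervonenkis [14]. Its repeated use on a shrinking remainder is inspired by the fragment arguments of [2, 9].

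## 2 Preliminaries

The graph $G=(V,E)$ is simple, directed or undirected, with $n\ge2$ vertices and $m$ edges. We write $\mathbb N=\{1,2,\dots\}$. All input probabilities are positive rationals given in binary. Distinct edges evolve independently, according to one of two models.

**Memoryless model.** At each step, edge $e$ is present with probability $p_e$, independently of the other steps.

**Memory-$k$ model.** The input specifies $k$ initial snapshots and, for every edge $e$, a table of probabilities $p_e(\pi)$, $\pi\in\{0,1\}^k$. If $\pi$ records the presence of $e$ in the last $k$ snapshots, then $e$ is present in the next one with probability $p_e(\pi)$. Let $p_e^-$ and $p_e^+$ be the least and the largest entry of the table. The *memory ratio* $\Gamma$ is the least integer with $p_e^+\le\Gamma p_e^-$ for all $e$.

### 2.1 The problem

Fix a source $s$ and a nonempty set $Y\subseteq V\setminus\{s\}$ of targets reachable from $s$ in $G$. Let $T_v$ be the earliest arrival time of a journey from $s$ to $v$, with $T_s=0$, and let $X=\max_{y\in Y}T_y$.

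**Problem 1.** Given a stochastic temporal graph, $s$ and $Y$, compute $\mathbb E[X]$.

For $Y=\{y\}$ this is MINIMUM ARRIVAL. For $Y=V\setminus\{s\}$ it asks for the expected flooding time.

### 2.2 Passage times

For weights $w\in\mathbb N^E$, let $d_w$ be the shortest-path distance and $X_w=\max_{y\in Y}d_w(s,y)$. Let $W_e(t)$ be the number of steps after time $t$ until $e$ is next present. The following fact is standard.

**Lemma 1.** *The times $T_v$ can be generated as follows. When the tail of $e$ (either end, if $G$ is undirected) is first reached, say at time $t$, we* activate *$e$ by drawing a fresh variable $W_e$ with the law of $W_e(t)$. The other end is then reached at time $t+W_e$, unless it is reached earlier. In particular, in the memoryless model $X$ has the law of $X_w$, where the $w_e$ are independent and geometric with parameters $p_e$.*

*Proof.* Flood the graph from $s$, and reveal the states of an edge only after its activation. When $e$ is activated, nothing about its trajectory has been revealed, and this trajectory is independent of the others. In the memoryless model the law of $W_e(t)$ does not depend on $t$, so the process is Dijkstra's algorithm. ∎

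For a random weight $w_e$, let $H_e(x)=-\ln\Pr[w_e>x]$ for real $x\ge0$. Its *hazards* are $h_e(x)=H_e(x)-H_e(x-1)$, $x\in\mathbb N$.

**Definition 2 (Regular weights).** Let $\Lambda\in\mathbb N$. Independent weights $w$ are *$\Lambda$-regular* if there are $\lambda_e\in(0,\infty)$ with $\lambda_e\le h_e(x)\le\Lambda\lambda_e$ for all $e$ and $x$. For $c>0$, $w^{(c)}$ denotes independent weights with hazards $c\,h_e(x)$. A *$\kappa$-wise independent version* of $w$ is a random vector $\tilde w$ in which any $\kappa$ coordinates have the same joint law as in $w$.

Geometric weights with $p_e<1$ are 1-regular. If $w$ is $\Lambda$-regular, then so are $w^{(c)}$ and $\lceil w/g\rceil$ for $g\in\mathbb N$.

Let $\lambda^*$ be the largest number such that all targets are reachable from $s$ through edges with $\lambda_e\ge\lambda^*$. Put
$$\mu_0=\max\{1,\,1/(m\Lambda\lambda^*)\},\qquad \mu_1=2nm\Lambda\mu_0 .$$

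**Lemma 2.** *If $w$ is $\Lambda$-regular, then $\mathbb E[X_w]\ge\mu_0$. If $w'$ is any random vector with $\Pr[w'_e>x]\le e^{-\lambda_ex}$ for all $e$ and all $x\in\mathbb N$, then $\Pr[X_{w'}>z\mu_1]\le me^{-z}$ for all $z\ge1$.*

*Proof.* Some cut separating $s$ from a target has only edges with $\lambda_e\le\lambda^*$. Hence $\Pr[X_w>x]\ge e^{-m\Lambda\lambda^*x}$. Together with $X_w\ge1$, this gives the first claim.

With probability at least $1-me^{-z}$, every edge with $\lambda_e\ge\lambda^*$ has $w'_e\le1+z/\lambda^*$. In that case $X_{w'}\le n(1+z/\lambda^*)\le z\mu_1$. ∎

**Lemma 3.** *If $w$ is $\Lambda$-regular, $\gamma>0$ and $a\ge12\gamma\Lambda t$, then*
$$\Pr[X_{w^{(1+\gamma)}}\le t]\le\Pr[X_w\le t+a]+n2^{-a/2}.$$

*Proof.* Take independent exponential variables $Z_e$ of mean 1. Let $w_e=\min\{x:H_e(x)\ge Z_e\}$ and $w'_e=\min\{x:(1+\gamma)H_e(x)\ge Z_e\}$, so that $w'$ has the law of $w^{(1+\gamma)}$.

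Given $w'_e=x$, the variable $Z_e$ has a decreasing density on an interval of length $(1+\gamma)h_e(x)$ that ends at $(1+\gamma)H_e(x)$. So the event $Z_e>H_e(x)$ has conditional probability at most $\gamma H_e(x)/h_e(x)\le\gamma\Lambda x$. Outside this event $w_e=x$. On it, $w_e-x\le\lceil\gamma H_e(x)/\lambda_e\rceil\le\gamma\Lambda x+1$.

Now condition on $w'$ and fix a path of $w'$-length at most $t$. Its $w$-length is at most $t+\gamma\Lambda t+N$, where $N$ is a sum of independent indicators with $\mathbb E[N]\le\gamma\Lambda t\le a/12$. The Chernoff bound gives $\Pr[N\ge a/2]\le2^{-a/2}$. Take a union bound over one path for each target. ∎

### 2.3 Two tools

**Theorem 1 (Talagrand [13]).** *Let $\sigma$ be uniform on $\{0,1\}^N$ and let $\emptyset\ne\mathcal B\subseteq\{0,1\}^N$. Define*
$$d_T(\sigma,\mathcal B)=\sup_{\alpha\ge0,\ \|\alpha\|_2\le1}\ \min_{\sigma'\in\mathcal B}\sum_{i:\,\sigma_i\ne\sigma'_i}\alpha_i .$$
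*Then $\Pr[\mathcal B]\cdot\Pr[d_T(\sigma,\mathcal B)\ge a]\le e^{-a^2/4}$ for all $a\ge0$.*

**Theorem 2 (Braverman [6]).** *For every fixed $d$ there is $\kappa=(\log(N/\xi))^{O(1)}$ with the following property. For every AND/OR/NOT circuit of unbounded fan-in, depth $d$ and size $N$, the acceptance probabilities on independent and on $\kappa$-wise independent uniform bits differ by at most $\xi$.*

**Corollary 1.** *Theorem 2 also holds for bits with arbitrary biases $q_i$.*

*Proof.* Using fresh randomness, choose $U_i$ uniformly in $[0,q_i)$ if bit $i$ is 1, and uniformly in $[q_i,1)$ otherwise. The $U_i$ are $\kappa$-wise independent and uniform, so their binary digits are $\kappa$-wise independent uniform bits. Bit $i$ says whether $U_i<q_i$. A DNF with at most $b$ terms in the first $b$ digits decides this, except with probability $2^{-b}$. Take $b=O(\log(N/\xi))$ and apply Theorem 2 at depth $d+2$. ∎

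## 3 Bounded independence fools first-passage percolation

**Theorem 3.** *Let $w$ be $\Lambda$-regular and let $\varepsilon,\eta\in(0,\frac12]$. There is $\kappa=(\Lambda\log(n/\eta)/\varepsilon)^{O(1)}$ such that every $\kappa$-wise independent version $\tilde w$ of $w$ satisfies, for all $t\ge0$,*
$$\Pr[X_{\tilde w}\le t]\le\Pr[X_w\le(1+\varepsilon)t]+\eta, \tag{1}$$
$$\Pr[X_w\le t]\le\Pr[X_{\tilde w}\le(1+\varepsilon)t]+\eta. \tag{2}$$

It is enough to prove (1) and (2) with $1+O(\varepsilon)$ in place of $1+\varepsilon$. We may also assume $t\le3n/\varepsilon$. Indeed, let $g=\max\{1,\lfloor\varepsilon t/n\rfloor\}$. Rounding all weights up to multiples of $g$ adds at most $\varepsilon t$ to any path. The weights $\lceil w/g\rceil$ are $\Lambda$-regular, and the new threshold $(1+\varepsilon)t/g$ is at most $3n/\varepsilon$.

### 3.1 Links and scales

We use the parameters
$$J_0=\lceil\log_2(12n/\varepsilon)\rceil+1,\qquad 1/\delta=\lceil100\Lambda J_0^2/\varepsilon\rceil,\qquad M=\Lambda(1+1/\delta),$$
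$$L=M^8\lceil\ln(n/\eta)\rceil,\qquad K=Mn/\eta,\qquad \xi=K^{-100},\qquad \beta=(1+2\delta)^{J_0}.$$
They satisfy $\delta\ge1/M$, $\beta\le1+\varepsilon/100$, $(\beta+4\delta)^{J_0}\le1+\varepsilon$ and $e^{-L/(8M^6)}\le\xi$.

The *scales* are $\theta_j=M^{j-1}$ and the *window lengths* are $\tau_j=L\theta_j$. For $j\ge1$, the *band* $I_j$ is the set of integers in $(\theta_{j-1},\theta_j]$. Let $J$ be the least $j\ge0$ with $\tau_j\ge4t$. Then $J\le J_0$ and $\tau_J\le K^9$.

A *link* is a pair $(e,x)$, viewed as a copy of the edge $e$ with length $x\in\mathbb N$. A *configuration* $C$ is a set of links, and it defines $d_C$ and $X_C$ in the obvious way. We write $C^{>\theta}$ for the set of its links that are longer than $\theta$.

Let $\Pi(c,I)$ be the random configuration that contains each link $(e,x)$ with $x\in I$ independently with probability $1-e^{-ch_e(x)}$. The shortest link on $e$ in $\Pi(c,\mathbb N)$ has the law of $w_e^{(c)}$.

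We turn $\tilde w$ into a configuration $B$. On each edge $e$ we include $(e,\tilde w_e)$ and no shorter link. We include each longer link $(e,x)$ with probability $1-e^{-h_e(x)}$, using fresh randomness. Then $d_B=d_{\tilde w}$, and the link indicators of $B$ are $\kappa$-wise independent with the marginals of $\Pi(1,\mathbb N)$.

The basic operation moves short links to the next scale.

**Definition 3 (Promotion).** For $j\ge0$, the configuration $C{\uparrow}j$ consists of $C^{>\theta_j}$ and of a link $(e,\theta_{j+1})$ for every edge $e$ on which $C$ has a link of length at most $\theta_j$.

Note that $C{\uparrow}0=C$. If the links of $C$ are independent, then so are those of $C{\uparrow}j$.

A random configuration $C'$ *dominates* $C$ if they can be coupled so that, for each link of $C$, there is a link of $C'$ on the same edge that is no longer. Under this coupling $d_{F\cup C'}\le d_{F\cup C}$ for every $F$. The next lemma says that promoted links are rare compared with the links already in the next band.

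**Lemma 4.** *Let $C\sim\Pi(c,I)$, where $I$ contains all integers in $[1,\theta_{j+1}]$. Then the part of $C{\uparrow}j$ with lengths in $I_{j+1}$ is dominated by $\Pi((1+\delta)c,I_{j+1})$.*

*Proof.* The edges are independent, so it suffices to compare the shortest link on each edge. For $x\in I_{j+1}$, the probability that this part has no link of length at most $x$ on $e$ is $e^{-c(H_e(x)-H_e(\theta_j))}$ if $x<\theta_{j+1}$, and $e^{-cH_e(\theta_{j+1})}$ if $x=\theta_{j+1}$.

Regularity gives $H_e(\theta_{j+1})\ge(M/\Lambda)H_e(\theta_j)=(1+1/\delta)H_e(\theta_j)$. Equivalently, $H_e(\theta_{j+1})\le(1+\delta)(H_e(\theta_{j+1})-H_e(\theta_j))$. In both cases the probability is therefore at least $e^{-(1+\delta)c(H_e(x)-H_e(\theta_j))}$, as required. ∎

**Observation 1.** *Let $F$ be a fixed configuration, $j\le J$ and $x\le2\tau_j$. Each of the events $d_{F\cup C^{>\theta_j}}(u,v)\le x$ and $d_{F\cup C\uparrow j}(u,v)\le x$ is computed from the link indicators of $C$ by a circuit of depth 3 and size $K^{O(L)}$.*

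Indeed, a path of length at most $x$ uses at most $2L$ links longer than $\theta_j$, and only $K^{O(1)}$ links have length at most $x$. So the event is an OR of $K^{O(L)}$ ANDs of link indicators. The indicator of a promoted link is an OR of indicators of $C$.

All circuits below have size $K^{O(L)}$ and depth bounded by an absolute constant. We choose $\kappa=(L\log K)^{O(1)}$ so that Corollary 1 applies to them with error $\xi$. This value has the form claimed in Theorem 3.

If $J=0$, then $X_B\le t$ is an AND of events from Observation 1, and the theorem follows at once. From now on $J\ge1$, so that
$$\tau_0/4\le\tau_{J-1}/4<t\le\tau_J/4,\qquad n2^{-\varepsilon t/2}\le\xi. \tag{3}$$

**Observation 2.** *For every $\tau>0$, a path of length $\ell$ can be cut into at most $2\ell/\tau+1$ pieces, each of which has length at most $\tau$ or is a single link longer than $\tau$.*

To see this, cut greedily. Any two consecutive pieces then have total length greater than $\tau$.

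### 3.2 Replacing the short links

The following lemma assumes nothing about the probabilities of the individual elements.

**Lemma 5.** *Let $A$ and $A'$ be independent, identically distributed random subsets of a finite set, each including the elements independently. Let $\mathcal W$ be a family of sets of size at most $L$, and let $\rho>0$. Except with probability $e^{-\rho^2/(8L)}$, the following holds: if $A$ contains a member of $\mathcal W$, then some $W\in\mathcal W$ satisfies $W\subseteq A\cup A'$ and $|W\setminus A'|\le\rho$.*

*Proof.* Condition on $A\cap A'$ and on the symmetric difference $Q=A\triangle A'$. Then $\sigma=A\cap Q$ is a uniform subset of $Q$, and $A'\cap Q=Q\setminus\sigma$.

Let $\mathcal A$ be the set of $\sigma\subseteq Q$ such that $(A\cap A')\cup\sigma$ contains a member of $\mathcal W$. Let $\mathcal B$ be the set of $\sigma'\subseteq Q$ such that $|(W\cap Q)\setminus\sigma'|>\rho$ for every $W\in\mathcal W$ with $W\subseteq A\cup A'$. The conclusion fails exactly when $\sigma\in\mathcal A$ and $Q\setminus\sigma\in\mathcal B$. This has probability at most
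$$\min\{\Pr[\mathcal A],\Pr[\mathcal B]\}\le\sqrt{\Pr[\mathcal A]\Pr[\mathcal B]}.$$

Assume $\mathcal B\neq\emptyset$, and take $\sigma\in\mathcal A$ with a corresponding member $W$. Since $W\cap Q\subseteq\sigma$, every $\sigma'\in\mathcal B$ differs from $\sigma$ in more than $\rho$ elements of $W\cap Q$. Taking $\alpha=L^{-1/2}\mathbf 1_{W\cap Q}$ gives $d_T(\sigma,\mathcal B)\ge\rho/\sqrt L$. By Theorem 1, $\Pr[\mathcal A]\Pr[\mathcal B]\le e^{-\rho^2/(4L)}$. ∎

We apply Lemma 5 once at each scale. The result is that the short links of a configuration can be traded for an independent sample, provided that their promoted copies are kept.

**Lemma 6.** *Let $0\le j\le J$ and let $F$ be a fixed configuration. Let $C$ have $\kappa$-wise independent link indicators with the marginals of $\Pi(c,I)$, where $I$ contains all integers in $[1,\theta_j]$. Let $S\sim\Pi((1+\delta)c,[1,\theta_j])$ be independent of $C$. With probability at least $1-K^{-80}$, all $u,v$ satisfy*
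$$d_{F\cup S\cup C\uparrow j}(u,v)\le\beta\big(d_{F\cup C}(u,v)+2\delta\tau_{j-1}\big).$$

*Proof.* For $0\le i<j$, let $A_{i+1}$ be the part of $C{\uparrow}i$ with lengths in $I_{i+1}$. Let $A'_{i+1}$ be a fresh sample from the law that $A_{i+1}$ would have if the links of $C$ were fully independent. By Lemma 4, $S$ dominates $A'_1\cup\dots\cup A'_j$, and the coupling can be chosen independently of $C$. For $0\le i\le j$ put
$$C_i=F\cup A'_1\cup\dots\cup A'_i\cup C{\uparrow}i .$$
Since $C_0=F\cup C$, it suffices to bound $d_{C_j}$ in terms of $d_{C_0}$.

*One window.* Fix $i<j$, vertices $u,v$ and an integer $x\le\tau_i$. Consider the event
$$d_{C_i}(u,v)\le x\quad\text{and}\quad d_{C_{i+1}}(u,v)>x+\delta\tau_i. \tag{4}$$

Suppose first that the links of $C$ are fully independent. Condition on $F'=F\cup A'_1\cup\dots\cup A'_i\cup C^{>\theta_{i+1}}$, which is independent of the pair $(A_{i+1},A'_{i+1})$. We have $C_i=F'\cup A_{i+1}$. The configuration $C_{i+1}$ consists of $F'$, of $A'_{i+1}$, and of a link of length $\theta_{i+2}$ on every edge that carries a link of $A_{i+1}$.

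Let $\mathcal W$ be the family of sets $W$ of at most $L$ links, with lengths in $I_{i+1}$, such that $d_{F'\cup W}(u,v)\le x$. These lengths exceed $\theta_i$, so $d_{C_i}(u,v)\le x$ implies that $A_{i+1}$ contains a member of $\mathcal W$.

Apply Lemma 5 with $\rho=L/M^3$. Except with probability $\xi$, we obtain a $u$–$v$ path of length at most $x$ whose links lie in $F'\cup A'_{i+1}$, apart from at most $\rho$ links of $A_{i+1}$. Replacing those by their promoted copies adds at most $\rho\theta_{i+2}=\tau_i/M\le\delta\tau_i$. So (4) has probability at most $\xi$.

Now let $C$ be only $\kappa$-wise independent. For every fixed value of $A'_1,\dots,A'_j$, the event (4) is a Boolean combination of two events from Observation 1. By Corollary 1, its probability is at most $2\xi$.

There are at most $K^{12}$ choices of $(i,u,v,x)$. So with probability at least $1-K^{-80}$ none of the events (4) occurs. Assume this from now on.

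*All paths.* Cut a shortest $u$–$v$ path of $C_i$ by Observation 2 with $\tau=\tau_i$. A link longer than $\tau_i\ge\theta_{i+1}$ also belongs to $C_{i+1}$. Every other piece can be replaced by a path of $C_{i+1}$ that is longer by at most $\delta\tau_i$. Hence
$$d_{C_{i+1}}(u,v)\le(1+2\delta)\,d_{C_i}(u,v)+\delta\tau_i .$$
Iterate this inequality and use $\sum_{i<j}\tau_i\le2\tau_{j-1}$. ∎

In the next two subsections we write
$$t_1=\beta\big((1+\varepsilon)t+2\delta\tau_{J-1}\big).$$
By (3), $t_1\le(1+2\varepsilon)t\le\tau_J$.

### 3.3 Dependent weights are not faster

*Proof of (1).* Apply Lemma 6 with $C=B$, $c=1$, $F=\emptyset$ and $j=J$. It gives
$$\Pr[X_B\le t]\le\Pr[X_{S\cup B\uparrow J}\le t_1]+K^{-80}.$$
For fixed $S$, the event on the right is an AND of events from Observation 1. At a cost of $\xi$ we may therefore replace $B$ by a fully independent configuration $\Pi(1,\mathbb N)$. After this replacement, Lemma 4 shows that $S\cup B{\uparrow}J$ is dominated by $\Pi(1+\delta,\mathbb N)$.

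Finally, apply Lemma 3 with $\gamma=\delta$ and $a=\varepsilon t$, and use (3):
$$\Pr[X_{\tilde w}\le t]\le\Pr[X_{w^{(1+\delta)}}\le t_1]+K^{-80}+\xi\le\Pr[X_w\le(1+3\varepsilon)t]+\eta .\qquad∎$$

### 3.4 Dependent weights are not slower

The previous argument cannot simply be reversed. It would leave promoted links of the independent sample on the path, and $B$ need not contain them. We avoid this by using only distances that are achieved in each of many independent samples.

Let $R=\lceil K^{10}\rceil$ and $c_j=(1+\delta)^{-j}$. For $0\le j\le J$ and $1\le r\le R$, draw $S_{j,r}\sim\Pi(c_j,[1,\theta_j])$, independently of each other and of $B$. Define
$$D_j(u,v)=\max_{1\le r\le R}\ d_{S_{j,r}\cup B^{>\theta_j}}(u,v).$$
Since $\theta_0<1$, we have $D_0=d_B$.

For $0\le j<J$, let $\mathcal E_j$ be the following event. For all $u,v$ and every integer $x\le\tau_{j+1}$ with $D_{j+1}(u,v)\le x$, there are vertices $u=u_0,\dots,u_q=v$ and positive integers $x_1,\dots,x_q$, with $\sum_ix_i\le x$ and $q\le4x/\tau_j+1$, such that each $i$ satisfies one of:

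- **(i)** $x_i\le\tau_j/2$ and $D_j(u_{i-1},u_i)\le\beta(x_i+2\delta\tau_{j-1})$;
- **(ii)** $B$ has a link of length $x_i$ from $u_{i-1}$ to $u_i$.

Note that the bound on $D_j$ in (i) is at most $\tau_j$.

**Lemma 7.** $\Pr[\mathcal E_j]\ge1-2K^{-8}$.

*Proof.* Fix all the samples $S_{j,r}$ and $S_{j+1,r}$. Each condition on $D_j$ or $D_{j+1}$ above is an AND of $R$ events from Observation 1. Since $q\le4M+1$, there are $K^{O(M)}$ choices of the sequences $(u_i)$ and $(x_i)$. So $\mathcal E_j$ is computed from $B$ by a circuit of bounded depth and size $K^{O(L)}$. At a cost of $\xi$, we may assume that the links of $B$ are fully independent.

Let the samples be random again, and condition on $F=B^{>\theta_{j+1}}$. Draw an additional sample $S_0\sim\Pi(c_{j+1},[1,\theta_{j+1}])$. By Lemma 4, $S_0{\uparrow}j$ is dominated by $\Pi(1,I_{j+1})$, which is the law of the part of $B$ in the band $I_{j+1}$. Couple $S_0$ with this part of $B$ accordingly, independently of $F$ and of the other samples.

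Given $F$, the configurations $S_0,S_{j+1,1},\dots,S_{j+1,R}$ are independent and identically distributed. For a fixed pair of vertices, the first gives a strictly larger distance than all the others with probability at most $1/(R+1)$. Hence, except with probability $n^2/R$,
$$d_{F\cup S_0}(u,v)\le D_{j+1}(u,v)\quad\text{for all }u,v. \tag{5}$$

For each $r$, apply Lemma 6 with $C=S_0$ and $S=S_{j,r}$. This is allowed because $c_j=(1+\delta)c_{j+1}$. By the coupling, distances in $S_{j,r}\cup B^{>\theta_j}$ are at most those in $F\cup S_{j,r}\cup S_0{\uparrow}j$. Hence, except with probability $RK^{-80}$,
$$D_j(u,v)\le\beta\big(d_{F\cup S_0}(u,v)+2\delta\tau_{j-1}\big)\quad\text{for all }u,v. \tag{6}$$

Assume (5) and (6), and let $D_{j+1}(u,v)\le x$. By (5), $F\cup S_0$ has a $u$–$v$ path of length at most $x$. Cut it by Observation 2 with $\tau=\tau_j/2$. By (6), the pieces of length at most $\tau_j/2$ satisfy (i). A link longer than $\tau_j/2\ge\theta_{j+1}$ lies in $F\subseteq B$, so it satisfies (ii).

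The total failure probability is at most $\xi+n^2/R+RK^{-80}\le2K^{-8}$. ∎

**Lemma 8.** *Suppose that $\mathcal E_0,\dots,\mathcal E_{J-1}$ hold. Then for $0\le j\le J$, every pair with $D_j(u,v)\le\tau_j$ satisfies*
$$d_B(u,v)\le(\beta+4\delta)^j\big(D_j(u,v)+\delta\tau_{j-1}\big).$$

*Proof.* We use induction on $j$. The case $j=0$ holds because $D_0=d_B$. Write $\alpha=(\beta+4\delta)^j$, and let $x=D_{j+1}(u,v)\le\tau_{j+1}$. Take the sequences provided by $\mathcal E_j$. For a piece of type (i), the induction hypothesis gives
$$d_B(u_{i-1},u_i)\le\alpha\big(\beta x_i+(2\beta+1)\delta\tau_{j-1}\big)\le\alpha(\beta x_i+\delta\tau_j).$$
The last bound also holds for a piece of type (ii). Summing over the pieces,
$$d_B(u,v)\le\alpha\big(\beta x+(4x/\tau_j+1)\delta\tau_j\big)\le\alpha(\beta+4\delta)(x+\delta\tau_j).\qquad∎$$

*Proof of (2).* Let $C\sim\Pi(c_{J+1},\mathbb N)$. Apply Lemma 3 to the weights $w^{(c_{J+1})}$, with $1+\gamma=(1+\delta)^{J+1}$ and $a=\varepsilon t$. The hypothesis holds because $\gamma\le2(J_0+1)\delta\le\varepsilon/(12\Lambda)$. With (3) we get
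$$\Pr[X_w\le t]\le\Pr[X_C\le(1+\varepsilon)t]+\xi .$$

Suppose for a moment that $B$ is fully independent. By Lemma 4, $B^{>\theta_J}$ dominates $C{\uparrow}J$. We couple them accordingly, independently of the samples $S_{J,r}$. Applying Lemma 6 with $F=\emptyset$ and $S=S_{J,r}$, for each $r$, gives
$$\Pr[X_C\le(1+\varepsilon)t]\le\Pr\big[\max_{y\in Y}D_J(s,y)\le t_1\big]+RK^{-80}.$$
For fixed samples, the event on the right is an AND of events from Observation 1. So the inequality holds for the actual $B$ with an extra error $\xi$.

If this event and all the $\mathcal E_j$ occur, then Lemma 8 and (3) give
$$X_{\tilde w}=X_B\le(1+\varepsilon)(t_1+\delta\tau_{J-1})\le(1+6\varepsilon)t .$$
By Lemma 7, the errors add up to at most $2\xi+RK^{-80}+2JK^{-8}\le\eta$. This proves (2) and completes the proof of Theorem 3. ∎

### 3.5 The expectation

**Corollary 2.** *Let $w$ be $\Lambda$-regular and $\varepsilon\in(0,\frac12]$. There is $\kappa=(\Lambda\log n/\varepsilon)^{O(1)}$ such that every $\kappa$-wise independent version $\tilde w$ satisfies $|\mathbb E[X_{\tilde w}]-\mathbb E[X_w]|\le\varepsilon\,\mathbb E[X_w]$.*

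*Proof.* Let $t^*=\mu_1\ln(m\mu_1/(\varepsilon\mu_0))$, so that $t^*/\mu_0$ is polynomial in $n\Lambda/\varepsilon$. Integrating the tail bound of Lemma 2 gives
$$\mathbb E[(X_w-t^*)^+]\le\varepsilon\mu_0,\qquad \mathbb E[(X_{\tilde w}-t^*)^+]\le\varepsilon\mu_0. \tag{7}$$
Apply Theorem 3 with $\eta=\varepsilon\mu_0/t^*$. By (2) and (7),
$$\mathbb E[X_{\tilde w}]\le\varepsilon\mu_0+(1+\varepsilon)\int_0^{t^*}\Pr[X_{\tilde w}>(1+\varepsilon)t]\,dt\le\varepsilon\mu_0+(1+\varepsilon)\big(\mathbb E[X_w]+\varepsilon\mu_0\big).$$
By (1), the same holds with $w$ and $\tilde w$ exchanged. Since $\mu_0\le\mathbb E[X_w]$, the claim follows after dividing $\varepsilon$ by a constant. ∎

**Remark 1.** If $w_e$ is exponential, then $\lceil w_e/g\rceil$ is geometric for every real $g>0$. Letting $g\to0$ shows that Corollary 2 holds, with $\Lambda=1$, for exponential weights with arbitrary rates.

## 4 Computing the expected minimum arrival time

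### 4.1 The scheme for the memoryless model

We first approximate $\mathbb E[X_w]$ for $\Lambda$-regular weights. We assume that the weights are *explicit*. This means that each $\lambda_e$ can be computed within a factor 2 in polynomial time, and that $\Pr[w_e\le x]$ can be computed to $b$ binary digits in time polynomial in $b$, $\log x$ and the input size. The algorithm needs $\mu_0$ (from below) and $t^*$ (from above) only up to constant factors.

> **Algorithm 1.** *Input:* explicit $\Lambda$-regular weights $w$, and $\varepsilon\in(0,\frac12]$.
>
> 1. Let $g=\max\{1,\lfloor\varepsilon\mu_0/n\rfloor\}$ and $N=\lceil t^*/g\rceil$. Compute the distribution function of each $\hat w_e=g\min\{\lceil w_e/g\rceil,N\}$ to $b=\Theta(\log(n\Lambda/\varepsilon))$ digits.
> 2. Take $\kappa$ from Corollary 2, and assign distinct elements $a_e\in\mathrm{GF}(2^b)$ to the edges.
> 3. For every polynomial $f$ over $\mathrm{GF}(2^b)$ of degree less than $\kappa$, read $f(a_e)$ as a binary fraction and give $e$ the corresponding quantile of $\hat w_e$ as its weight. Compute the largest distance from $s$ to a target, and truncate it at $t^*$.
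> 4. Return the average of these values.

**Lemma 9.** *Algorithm 1 returns $(1\pm O(\varepsilon))\,\mathbb E[X_w]$. Its running time is $2^{(\Lambda\log n/\varepsilon)^{O(1)}}$ times a polynomial in the input size.*

*Proof.* For a uniformly random $f$, the values $f(a_e)$ are $\kappa$-wise independent and uniform. Append independent random digits to them. The exact quantiles of the $w_e$ at the resulting real numbers form a $\kappa$-wise independent version $\tilde w$.

Except with probability $O(mN2^{-b})$, the algorithm gives every edge the weight $g\min\{\lceil\tilde w_e/g\rceil,N\}$. In that case the computed value is within $\varepsilon\mu_0$ of $\min\{X_{\tilde w},t^*\}$. Both $N$ and $t^*/\mu_0$ are polynomial in $n\Lambda/\varepsilon$. So for a suitable $b$, the exceptional event changes the average by at most $\varepsilon\mu_0$.

The accuracy now follows from (7), Lemma 2 and Corollary 2. The algorithm performs $2^{\kappa b}$ shortest-path computations. ∎

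**Theorem 4.** *In the memoryless model, on every directed or undirected graph and for arbitrary probabilities, $\mathbb E[X]$ can be approximated deterministically within a factor $1\pm\varepsilon$ in time $2^{(\log n/\varepsilon)^{O(1)}}$ times a polynomial in the input size. This covers both MINIMUM ARRIVAL and the expected flooding time.*

*Proof.* By Lemma 1, $\mathbb E[X]=\mathbb E[X_w]$ for geometric weights. Replace each $p_e=1$ by $1-\varepsilon/(2m)$. This increases the expected total weight, and hence $\mathbb E[X_w]$, by at most $\varepsilon\le\varepsilon\,\mathbb E[X]$. The weights are now explicit and 1-regular. Apply Lemma 9 with $\varepsilon$ divided by a constant. ∎

### 4.2 The scheme for the memory-$k$ model, $k\ge1$

**Theorem 5.** *In the memory-$k$ model with memory ratio $\Gamma$ and arbitrary initial snapshots, $\mathbb E[X]$ can be approximated deterministically within a factor $1\pm\varepsilon$ in time $2^{(k\Gamma^k\log n/\varepsilon)^{O(1)}}$ times a polynomial in the input size.*

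*Proof.* We may assume that $\varepsilon$ is small, and it suffices to achieve $1\pm O(\varepsilon)$. Let $z$ be a sufficiently large integer multiple of $\lceil\log(n\Gamma/\varepsilon)\rceil$, and put
$$\Lambda=2\Gamma z,\qquad t_0=k\Gamma^kz,\qquad \Delta=t_0(k\Lambda+1).$$

*Mixing.* Two copies of the process of an edge can be coupled so that they agree at each step with probability at least $1-(p_e^+-p_e^-)\ge1/\Gamma$. After $k$ consecutive agreements they agree forever. So the stationary law of the history is unique, and any two copies have merged by time $t_0$ except with probability $2^{-z}$.

*Weights.* For the waiting time $W_e(t)$, the probability of the value $x$, given that it is at least $x$, is an average of table entries. It therefore lies in $[p_e^-,p_e^+]$, and it equals $p_e(0^k)$ for $x>k$. If the condition has probability zero, we define this probability to be $p_e(0^k)$.

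To *cap* a waiting time, replace each of these probabilities $p$ by $\min\{p,1-2^{-z}\}$. Under the coupling by a common exponential variable used in Lemma 3, capping changes the value with probability at most $2^{-z}$.

Let $\lambda_e=-\ln(1-\min\{p_e^-,1-2^{-z}\})$. All capped hazards lie in $[\lambda_e,\Lambda\lambda_e]$. Indeed, if $p_e^+\le1/2$ they are at most $2p_e^+\le2\Gamma\lambda_e$. Otherwise they are at most $z$, while $\lambda_e\ge1/(2\Gamma)$.

Let $w_e$ be the capped waiting time of the stationary process. The independent weights $w$ are $\Lambda$-regular. They are also explicit, since the stationary law solves a rational linear system of size $2^k$. Put $\mu=\mathbb E[X_w]$.

*Comparison.* Except with probability $2\cdot2^{-z}$, we can couple $W_e(t)$ and $w_e$ so that
$$W_e(t)=w_e\ \text{ if }t\ge t_0,\qquad |W_e(t)-w_e|\le k\Lambda\ \text{ if }t<t_0.$$
The first case follows from mixing. In the second case, the two capped hazard sequences differ only at $x\le k$. Their cumulative hazards thus differ by at most $k\Lambda\lambda_e$, and their quantiles by at most $k\Lambda$.

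Run the process of Lemma 1, drawing the pair $(W_e,w_e)$ from this coupling when $e$ is activated. For edges that are never activated, draw $w_e$ at the end. The $w_e$ are then independent. Suppose that all couplings succeed, and fix a target $y$.

- On the path by which $y$ is first reached, at most $t_0$ edges are activated before time $t_0$. Hence $d_w(s,y)\le T_y+t_0k\Lambda$.
- On a $w$-shortest path to $y$, let $u$ be the last vertex with $T_u<t_0$. All edges after the one leaving $u$ are activated at time $t_0$ or later. Hence $T_y\le t_0+k\Lambda+d_w(s,y)$.

So $|X-X_w|\le\Delta$, except with probability $2m2^{-z}$. Since $X\le X_W$, Lemma 2 bounds the second moments of both $X$ and $X_w$ by $O(m\mu_1^2)$. By Cauchy–Schwarz and the choice of $z$, the exceptional event contributes at most $\varepsilon\mu_0$. Therefore
$$|\mathbb E[X]-\mu|\le\Delta+\varepsilon\mu\quad\text{for every choice of the initial snapshots.} \tag{8}$$

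*The algorithm.* Compute $\hat\mu=(1\pm\varepsilon)\mu$ by Lemma 9. If $\hat\mu\ge\Delta/\varepsilon$, return $\hat\mu$, which is accurate by (8).

Otherwise, (8) gives $\mathbb E[X]\le4\Delta/\varepsilon$ for all initial snapshots. Let $Q=\lceil8\Delta/\varepsilon\rceil$. Restarting from $s$ every $Q$ steps and using Markov's inequality, we get $\Pr[X>iQ]\le2^{-i}$. So for $t_2=Q\lceil\log_2(2Q/\varepsilon)\rceil$ we have $\mathbb E[(X-t_2)^+]\le\varepsilon$. It remains to compute each $\Pr[X\le t]$, $t<t_2$, within $\varepsilon/t_2$.

Generate the process from independent bits $\omega_{e,i,\pi}$ of bias $p_e(\pi)$. Such a bit says whether $e$ is present at step $i$ if its history is $\pi$. The event $T_y\le t$ is an OR, over paths with at most $t$ edges and over trajectories of these edges up to time $t$ that permit a journey, of ANDs of these bits and their negations. Thus $X\le t$ has a circuit of depth 3 and size $2^{(t_2\log n)^{O(1)}}$.

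By Corollary 1, it suffices to average over a $(t_2\log n)^{O(1)}$-wise independent sample space, constructed as in Algorithm 1. Since $t_2=(k\Gamma^k\log n/\varepsilon)^{O(1)}$, the running time is as stated. ∎

## 5 Limits of the approach

We first show that nearly logarithmic independence is necessary. The example is a weighted variant of the tribes function, whose behaviour under bounded independence is studied in [5].

**Theorem 6.** *For infinitely many $n$ there are an $n$-vertex graph, geometric weights $w$, and an $\Omega(\log n/\log\log n)$-wise independent version $\tilde w$, such that $\mathbb E[X_{\tilde w}]/\mathbb E[X_w]=\Omega(\log n/\log\log n)$.*

*Proof.* For $\ell\ge3$, join $s$ to a single target by $\ell^{2\ell+2}$ internally disjoint paths of $\ell$ edges each. Then $\ell=\Theta(\log n/\log\log n)$. Let $p_e=\ell^{-2}$ for all edges.

A path has only unit weights with probability $\ell^{-2\ell}$. So, except with probability $e^{1-\ell^2}$, some path other than the first has length $\ell$. The first path has expected length $\ell^3$. Hence $\mathbb E[X_w]\le\ell+\ell^3e^{1-\ell^2}\le\ell+1$.

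Independently on each path, choose numbers $U_e\in[0,1)$ uniformly subject to $\sum_eU_e\equiv\frac12\pmod1$. These are $(\ell-1)$-wise independent and uniform. Put $\lambda=-\ln(1-\ell^{-2})\le2\ell^{-2}$ and $\tilde w_e=\lceil-\ln(1-U_e)/\lambda\rceil$. Then $\tilde w_e\ge U_e/\lambda$, so every path has length at least $1/(2\lambda)\ge\ell^2/4$. ∎

Finally, we relate the dependence on $\varepsilon$ and on $\Gamma$ to network reliability. Consider a directed acyclic graph on $n$ vertices in which each arc $e$ is open independently with probability $q_e$. Let $\mathrm{Rel}$ be the probability that $s$ reaches $y$ through open arcs. Part (a) below adapts the #P-hardness construction of [1].

**Theorem 7.** *One can construct the following instances of MINIMUM ARRIVAL in time polynomial in the input size and $1/\varepsilon$:*

- *(a) a memoryless instance and a number $\ell\le n$ with $\mathbb E[X]=\ell+1-\mathrm{Rel}$;*
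- *(b) a directed memory-1 instance with $\Gamma=(n/\varepsilon)^{O(1)}$, and a number $\ell'$, with $\mathbb E[X]/\ell'=1-\mathrm{Rel}\pm O(\varepsilon)$.*

*Proof.* Delete the vertices that lie on no $s$–$y$ path, and number the others topologically, from $s=0$ to $y=\ell$. Replace each arc $e=(i,j)$ by a path of $j-i$ edges, the first with probability $q_e$ and the others with probability 1. Now every $s$–$y$ path has $\ell$ edges, and each edge has a fixed position on all such paths. Let $m$ be the number of edges.

For (a), use these probabilities as the $p_e$, and add a new $s$–$y$ path of $\ell+1$ edges that are always present. Then $X=\ell$ if some path has its $i$-th edge present at step $i$ for all $i$. This has probability $\mathrm{Rel}$. Otherwise $X=\ell+1$.

For (b), add instead a path of $\ell'=\lceil\ell/\varepsilon\rceil$ edges that are always present. Let all other edges be present initially. For an edge in position $i$ with probability $q$, choose $p_e(1)\ge\varepsilon/m$ with $|p_e(1)^i-q|\le\varepsilon/m$, and set $p_e(0)=\varepsilon/(m\ell')$.

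With probability at least $1-\varepsilon$, no edge reappears within $\ell'$ steps, and then waiting does not help. In that case $X=\ell$ if some path has its $i$-th edge surviving until step $i$ for all $i$, and $X=\ell'$ otherwise. Such a path exists with probability $\mathrm{Rel}\pm\varepsilon$, and $X\le\ell'$ always holds. ∎

**Remark 2.** By (a), a fully polynomial deterministic scheme for the memoryless model would approximate $\mathrm{Rel}$ within any inverse polynomial additive error in deterministic polynomial time. By (b), removing the dependence on $\Gamma$ from Theorem 5 would approximate $\mathrm{Rel}$ within any constant additive error in deterministic quasi-polynomial time. It remains open whether the memoryless problem has a deterministic scheme that is polynomial for each fixed $\varepsilon$. By Theorem 6, such a scheme cannot rely on constant-wise independence alone.
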